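\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,fullpage}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{observation}[theorem]{Observation}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{claim}[theorem]{Claim}

\def\Proof{\par\noindent{\bf Proof:~}}
\def\QED{\hfill\rule{5pt}{8pt}\par\medskip}
\newcommand{\head}[1]{\vskip .2cm\noindent\textbf{#1}}
\newcommand{\CP}{\mbox{\tt Preserving Cut}}
\newcommand{\lo}{\mathrm{lo}}
\newcommand{\hi}{\mathrm{hi}}

\title{Connectivity-Preserving Cuts in\\ Randomized Polynomial Time}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Suppose that two nodes of an undirected network must stay connected to each other while a third node is cut off from both by deleting edges. A set of edges that achieves this is a \emph{connectivity-preserving cut}. Duan and Xu, who introduced the problem of finding a minimum such cut in 2013, left its complexity open. The best polynomial-time guarantee known for general graphs is an $O(\log n)$ approximation. This paper shows that the problem can be solved \emph{exactly} in randomized polynomial time on unweighted graphs, and more generally when the weights are polynomially bounded integers. For arbitrary weights this gives a randomized fully polynomial approximation scheme. As in the dynamic program for secluded paths, a shortcut argument limits the interaction between distant parts of an optimal solution. Here the interaction passes through cross-sections of unbounded size, and most of the work goes into sampling them, and the pieces between them, with inverse polynomial probability.
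\end{abstract}

\section{Introduction}

\head{The problem.}
Let $G=(V,E)$ be an undirected graph with positive edge weights, in which two nodes $s$ and $t$ need to communicate and a third node $r$ has been compromised. A \emph{connectivity-preserving cut} is a set of edges whose removal separates $s$ from $r$ and leaves $s$ connected to $t$. The \CP\ problem asks for such a cut of minimum weight.

If the $s-t$ path that survives were known, a single flow computation would solve the problem. Thus \CP\ is a path problem, in which the cost of a path is the price of isolating it from $r$. This price is not a sum over the nodes of the path, since different parts of the path may hide behind the same edges.

\head{Related Work.}
The problem was introduced by Duan and Xu \cite{DX}. They showed that the variant in which nodes are deleted is NP-hard and hard to approximate. For the edge version they gave a Dijkstra-like polynomial algorithm on planar graphs, and left general graphs open. Recently Duan obtained an $O(\sqrt n)$ approximation for general $n$-node graphs \cite{D1}, improved it to $O(\log n)$ \cite{D2}, and showed that the directed version is NP-hard even on planar graphs \cite{D3}.

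\CP\ is the three-terminal case of {\tt Two-Sets Cut-Uncut}, in which two terminal sets must be separated from each other while each stays connected. That problem is fixed-parameter tractable in the number of terminals on planar graphs and W[1]-hard on general graphs \cite{BDFGK}. It is also fixed-parameter tractable in the size of the cut \cite{RRS}. Its complexity for a constant number of terminals is listed as open in \cite{BFHS}. A related question is the complexity of undirected {\tt Network Diversion} \cite{Curet,BDFS}, where edges are deleted so as to force all traffic between two terminals through a given edge.

Our starting point is the work of Chechik, Johnson, Parter and Peleg \cite{CJPP} on \emph{secluded paths}, whose cost is the size of their neighborhood. They observe that a neighbor shared by two distant nodes of a path provides a shortcut. In a bounded-degree graph, an optimal path can therefore be assembled by a dynamic program that remembers only a short piece of it.

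\head{Contributions.}
We prove the following.

\begin{theorem}\label{thm:main}
There is a randomized algorithm that solves \CP\ on undirected graphs with positive integer weights of total value $m$ in time $m^{O(1)}$. It always returns a feasible cut when one exists, and the cut is optimal with probability at least $2/3$.
\end{theorem}

In particular, the decision version of the unweighted problem is in RP, so it is not NP-hard unless $\mathrm{NP}=\mathrm{RP}$. Section \ref{sec:weights} derives a randomized fully polynomial approximation scheme for arbitrary weights. It also treats {\tt Network Diversion} when the given edge is incident to a terminal. We do not settle the general {\tt Network Diversion} problem, the exact problem with weights given in binary, or derandomization. The exponent in Theorem \ref{thm:main} is a very large constant.

The shortcut argument of \cite{CJPP} takes the following form here. Every connected set of nodes offers a shortcut whose price is the size of its boundary. This lets us lay the graph out along a line, so that every set pays at least the length it covers and an optimal solution pays exactly that much (Section \ref{sec:dp}). The left and right parts of the solution then interact only through its \emph{cross-section} at a point of the line. Wherever the solution has a cheap piece that it cannot do without, one of its cross-sections can be sampled with inverse polynomial probability (Section \ref{sec:cross}). In the remaining stretches, the solution is so strongly attached to the two ends that enough of it can be sampled directly (Section \ref{sec:cover}).

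Several ingredients are borrowed. Processing the nodes in order of their optimal values is as in \cite{DX}, and paying for a path by a chain of connected sets appears in \cite{D2}. Section \ref{sec:cross} uses Karger's idea of describing a small cut by a tree from a packing \cite{Karger}, multiplicative updates in the style of Winnow \cite{Lit}, and the leave-one-out argument of learning theory \cite{HLW}. Section \ref{sec:cover} uses region growing \cite{GVY}.

\head{Preliminaries.}
Replace an edge of weight $w$ by $w$ parallel edges, so that $G$ is a multigraph with $m\ge2$ edges. Let $V^-=V\setminus\{r\}$. We may assume that $G$ and $G[V^-]$ are connected. Let $e(A,B)$ be the number of edges between disjoint sets $A$ and $B$. Let $\partial X$ be the set of edges leaving $X$, and let $c(X)=|\partial X|$. The function $c$ is submodular, and it is additive over the components of $G[X]$. The task is to minimize $c(X)$ over the connected sets $X\subseteq V^-$ that contain $s$ and $t$.

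For $K\subseteq V^-$ let $f(K)=\min\{c(Y)\mid K\subseteq Y\subseteq V^-\}$. The \emph{lines} of $K$ are a fixed family of $f(K)$ edge-disjoint paths from $K$ to $r$. Every edge $uv$ gives two \emph{arcs}. The \emph{residual capacity} of the arc from $u$ to $v$ is $0$ if a line uses the edge in this direction, $2$ if a line uses it in the opposite direction, and $1$ otherwise. We use two standard facts.
\begin{itemize}
\item[(F1)] If $K\subseteq X\subseteq V^-$, then the residual capacity leaving $X$ is $c(X)-f(K)$. This is also the number of edges of $\partial X$ that are not the first exit of a line from $X$.
\item[(F2)] If $Y$ is disjoint from $K\cup\{r\}$, then the residual capacity leaving $Y$ is $c(Y)$.
\end{itemize}
To \emph{guess} something means to choose it uniformly among polynomially many possibilities. After a wrong random choice a procedure may meet an undefined step or run for too long, in which case it aborts.

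\head{Notation.}
A \emph{layout} assigns to every $v\in V^-$ a closed interval $I(v)=[\lo(v),\hi(v)]$ with integer endpoints. It also assigns to every edge an integer \emph{position}, which lies in the interval of each of its endpoints other than $r$. Let $I(X)=\bigcup_{v\in X}I(v)$, and let $|I(X)|$ be its total length. We say that $X$ \emph{covers} every subset of $I(X)$. If $X$ is connected then $I(X)$ is an interval. The layout satisfies the \emph{cut condition} if
\begin{equation}\label{eq:cc}
|I(X)|\le c(X)\qquad\mbox{for all }X\subseteq V^-.
\end{equation}
\emph{Level} $i$ is the interval $[i,i+1]$, and $Z_i$ is the set of nodes that cover it. The set $X\cap Z_i$ is the \emph{cross-section} of $X$ at level $i$.

Let $J=[a,b]$ with integers $a<b$. An edge is \emph{inside} $J$ if its position lies strictly between $a$ and $b$. A node that covers $J$ is a \emph{trivial strand} of $J$. Delete these nodes and $r$, keep only the edges inside $J$, and fix a maximum family of edge-disjoint paths from the nodes covering $a$ to the nodes covering $b$. These paths are the other \emph{strands} of $J$. Every strand covers $J$.

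\begin{lemma}\label{lem:strand}
Suppose that $Y\subseteq V^-$ contains exactly $\nu$ strands of $J=[a,b]$, none of them trivial, and that $\mu$ edges of $\partial Y$ are inside $J$. Then there is $L\subseteq Y$ with $e(L,Y\setminus L)\le\nu+\mu$ that contains every node of $Y$ with $\lo\le a$ and no node with $\hi\ge b$.
\end{lemma}
\Proof
A strand that uses an edge of $G[Y]$ either lies in $Y$ or uses an edge of $\partial Y$, so there are at most $\nu+\mu$ such strands. They could be exchanged for any family of edge-disjoint paths of the same kind within $Y$. By maximality, such a family has at most $\nu+\mu$ paths. Take a corresponding minimum cut of $Y$. Put the nodes with $\hi<a$ on its side $L$ and those with $\lo>b$ on the other side. An edge of $G[Y]$ at a position at most $a$ has both ends in $L$, and one at a position at least $b$ has neither end in $L$.
\QED

\section{The Dynamic Program}\label{sec:dp}

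\head{From connecting to covering.}
For $v\in V^-$, let $\phi(v)\in[1,m]$ be the minimum of $c(A)$ over the connected sets $A\subseteq V^-$ that contain $s$ and $v$. The algorithm works in stages $\Lambda=1,\ldots,m$. At the start of stage $\Lambda$ it knows the nodes $u$ with $\phi(u)<\Lambda$, each with an optimal set $A_u$. Hence it knows $\psi=\min\{\phi,\Lambda\}$.

The stage uses the following layout. Let $\hi(v)=\psi(v)$ and $\lo(s)=0$. For $v\ne s$, let $\lo(v)$ be the minimum of $\psi$ over $v$ and its neighbors in $V^-$. The position of an edge is the minimum of $\psi$ over its endpoints in $V^-$.

\begin{lemma}\label{lem:short}
This layout satisfies the cut condition.
\end{lemma}
\Proof
It suffices to consider a connected set $X$. If $s\in X$, then $\phi(v)\le c(X)$ for all $v\in X$. Otherwise the left end of $I(X)$ is $\psi(u)$ for some $u$ in $X$ or adjacent to it. If $\psi(u)=\Lambda$ then $|I(X)|=0$. If not, $A_u\cup X$ is connected, so $\phi(v)\le\psi(u)+c(X)$ for all $v\in X$.
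\QED

Fix a node $v$ with $\psi(v)=\Lambda$. Call $Y\subseteq V^-$ \emph{spanning} if it contains $s$ and $v$ and covers $[0,\Lambda]$. A spanning set need not be connected, and by Lemma \ref{lem:short} it has $c(Y)\ge\Lambda$.

\begin{lemma}\label{lem:span}
$\phi(v)=\Lambda$ iff there is a spanning set $Y$ with $c(Y)=\Lambda$. Given $Y$, an optimal set $A_v$ can be found in polynomial time.
\end{lemma}
\Proof
A connected set that contains $s$ and $v$ is spanning. Conversely, let $X$ be the component of $Y$ containing $v$. If $s\in X$ take $A_v=X$. Otherwise write $I(X)=[\psi(u),\Lambda]$ with $u$ in $X$ or adjacent to it. The other components cover $[0,\psi(u)]$, so $c(X)\le\Lambda-\psi(u)$. Since $c(X)\ge1$, the set $A_u$ is known, and we take $A_v=A_u\cup X$.
\QED

It remains to find a spanning set of cost $\Lambda$ when one exists. This relies on two sampling lemmas, proved in Sections \ref{sec:cross} and \ref{sec:cover}. In both, $c_0$ is an absolute constant and the procedure does not know $X$.

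\begin{lemma}\label{lem:cross}
Given a layout in $[0,\Lambda]$, $\Lambda\le m$, that satisfies the cut condition, a randomized polynomial-time procedure outputs a set $S_i\subseteq Z_i$ for every level $i$, with the following guarantee. Let $X\subseteq V^-$ be connected, and let $U$ be a nonempty set of levels covered by $X$ with $c(X)\le3|U|$. Then $\Pr[S_i=X\cap Z_i]\ge m^{-c_0}$ for some $i\in U$.
\end{lemma}

A \emph{half-line instance} is a multigraph with at most $m$ edges, a node $r$, a source $s$ and a layout. In this layout $\hi(s)=\infty$, all other endpoints lie in $[-m,m]$, and (\ref{eq:cc}) holds for the sets that avoid $s$. Let $u(K)$ be the length of $[0,\infty)\setminus I(K)$. A set $X$ with $s\in X\subseteq V^-$ is \emph{linked} if, for some integer $h\in[1,m]$:
\begin{itemize}
\item[(L1)] $e(D,V\setminus X)\le5\,e(D,X\setminus D)$ for all $D\subseteq X\setminus\{s\}$;
\item[(L2)] $c(X)-f(K)\le u(K)+4h$ whenever $s\in K\subseteq X$;
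\item[(L3)] either $\lo(s)\le0$, or $X$ contains $h$ edge-disjoint paths from $s$ to nodes with $\lo\le0$.
\end{itemize}

\begin{lemma}\label{lem:cover}
Given a half-line instance, a randomized polynomial-time procedure outputs a set $K$ such that, for every linked set $X$, we have $K\subseteq X$ and $u(K)=0$ with probability at least $m^{-c_0}$.
\end{lemma}

\subsection{The algorithm}
Add two formal levels with $Z_{-1}=\{s\}$ and $Z_\Lambda=\{v\}$. Run the procedure of Lemma \ref{lem:cross} $m^{c_0+3}$ times. The \emph{states} are $(-1,\{s\})$, $(\Lambda,\{v\})$, and all the pairs $(i,S_i)$ with $S_i\ne\emptyset$ that it produces.

Consider two states $(i,S)$ and $(j,S')$ with $i<j$. Let $G_{ij}$ consist of $r$, the nodes whose intervals meet $[i+1,j]$, and the edges with positions in $[i+1,j]$. Let $c_{ij}$ be its cut function. A node of $G_{ij}-r$ outside $Z_i\cup Z_j$ has its interval within $[i+1,j]$, so all its edges belong to $G_{ij}$.

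Suppose that $S\cap S'=\emptyset$, and let $w\in[i+1,j]$ be an integer. The \emph{left instance} of $w$ is a half-line instance obtained from $G_{ij}$ as follows. Contract $S$ into the source, and merge all other nodes of $Z_i\cup Z_j$ into $r$. Then map every coordinate $p$ to $w-p$ and extend the interval of the source to $+\infty$. The \emph{right instance} is defined in the same way from $S'$, with the map $p\mapsto p-w$.

For every $w$, apply Lemma \ref{lem:cover} to both instances $m^{2c_0+3}$ times. Each time, the union of the two outputs is a candidate set $K$ of nodes of $G_{ij}$. If $S\cap S'\ne\emptyset$, the only candidate is $K=S$, which covers $[i+1,j]$. For every candidate that covers $[i+1,j]$, compute
\begin{equation}\label{eq:arc}
\min\{c_{ij}(Y)\mid K\subseteq Y,\ r\notin Y,\ Y\cap Z_i=S,\ Y\cap Z_j=S'\}
\end{equation}
by a minimum cut. The smallest value found is the cost of the transition from $(i,S)$ to $(j,S')$. Finally, find a cheapest sequence of transitions from $(-1,\{s\})$ to $(\Lambda,\{v\})$.

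\head{Analysis.}
Along a sequence of transitions, the graphs $G_{ij}$ partition the edges. Two consecutive graphs share, besides $r$, only the nodes of their common set $Z_i$, on which the minimizers of (\ref{eq:arc}) agree. Taking the union of the minimizers gives the following.

\begin{observation}\label{obs:sound}
Every sequence of transitions yields a spanning set whose cost is the total cost of the sequence.
\end{observation}

Now let $X$ be a spanning set with $c(X)=\Lambda$. Call a level $i$ \emph{good} if it is formal or if $\Pr[S_i=X\cap Z_i]\ge m^{-c_0}$.

\begin{lemma}\label{lem:linked}
Let $i<j$ be consecutive good levels, and suppose that $S=X\cap Z_i$ and $S'=X\cap Z_j$ are disjoint. Then for some $w$, the left and right instances have linked sets contained in $X$.
\end{lemma}
\Proof
Let $X'$ be the part of $X$ in $G_{ij}$. We first show that
\begin{equation}\label{eq:linked}
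e(D,V\setminus X)\le2\,e(D,X\setminus D)\qquad\mbox{for all }D\subseteq X'\setminus(S\cup S').
\end{equation}
Both sides are additive over the components of $D$, so let $D$ be connected. Write $\mu=e(D,V\setminus X)$ and $\kappa=e(D,X\setminus D)$, and suppose that $\mu>2\kappa$. Let $U$ be the set of levels that $X\setminus D$ does not cover. The cut condition gives $\Lambda-|U|\le c(X\setminus D)=\Lambda-\mu+\kappa$. Hence $|U|\ge\mu-\kappa>c(D)/3$. The levels of $U$ lie strictly between $i$ and $j$, and on them $X$ and $D$ have the same cross-sections. By Lemma \ref{lem:cross} applied to $D$, one of them is good, a contradiction.

Let $(X_L,X_R)$ be a minimum cut between $S$ and $S'$ in $G_{ij}[X']$, and let $\kappa^*$ be its size. For $D\subseteq X_L\setminus S$, minimality gives $e(D,X_R)\le e(D,X_L\setminus D)$. Together with (\ref{eq:linked}) this yields $e(D,V\setminus X_L)\le5\,e(D,X_L\setminus D)$, which is (L1). In particular every component of $X_L$ meets $S$, since nonempty sets have positive cost. The symmetric statements hold for $X_R$. So $I(X_L)$ and $I(X_R)$ are intervals, containing $i+1$ and $j$ respectively, that together cover $[i+1,j]$.

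If $\kappa^*>0$, let $w$ be a median position of the $\kappa^*$ cut edges. Otherwise let $w$ be any integer of $[i+1,j]$ that lies in both intervals. In both cases $X_L$ covers $[i+1,w]$ and $X_R$ covers $[w,j]$. Set $h=\max\{1,\lceil\kappa^*/2\rceil\}$. There are $\kappa^*$ edge-disjoint paths from $S$ to $S'$ in $G_{ij}[X']$, each using exactly one cut edge. Their initial parts give (L3). If $\kappa^*=0$, (L3) holds because $X_L$ covers $w$.

For (L2), let $S\subseteq K\subseteq X_L$, and let $Y\supseteq K$ attain $f(K)$ in the left instance. In $X$, replace $X'$ by $Y\cup X_R$. The new set covers $[0,\Lambda]$ except for a length of at most $u(K)$. By the cut condition,
\[
c_{ij}(Y)+c_{ij}(X_R)\ \ge\ c_{ij}(Y\cup X_R)\ \ge\ c_{ij}(X')-u(K).
\]
Since $c_{ij}(X')=c_{ij}(X_L)+c_{ij}(X_R)-2\kappa^*$, we get $c_{ij}(X_L)-f(K)\le u(K)+2\kappa^*$. Thus $X_L$ is linked, and so is $X_R$ by symmetry.
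\QED

\noindent\textbf{Proof of Theorem \ref{thm:main}:}
Each of the following events fails with probability at most $e^{-m^3}$. For a good level $i$, the pair $(i,X\cap Z_i)$ is a state. For consecutive good levels $i<j$, some candidate $K$ lies in $X$ and covers $[i+1,j]$, by Lemmas \ref{lem:linked} and \ref{lem:cover}. In that case $X'$ is feasible in (\ref{eq:arc}). If all these events hold, the transitions between consecutive good levels cost at most $c(X)=\Lambda$ in total. Observation \ref{obs:sound} and Lemma \ref{lem:span} then give $A_v$. A union bound over all events, nodes $v$ and stages shows that $A_t$ is optimal with probability at least $2/3$. The algorithm checks that its output is feasible, and returns $V^-$ if it is not.
\QED

\section{Sampling Cross-Sections}\label{sec:cross}

This section proves Lemma \ref{lem:cross}. Say that the \emph{true color} of a node is \emph{in} if it belongs to $X$ and \emph{out} otherwise. The procedure determines the colors of strands at shorter and shorter scales. At each scale it guesses which edges of a random tree join different colors. A uniform guess would cost $O(\log m)$ bits per scale, which is too much. So the procedure keeps weights on the edges, and raises them wherever it has seen a change of color. An expensive guess raises the weights of boundary edges of $X$ by a large factor, and this cannot happen often.

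\subsection{The algorithm}
Let $C=25000$, and let $C'$ be a constant fixed in Lemma \ref{lem:fine}. Guess a power of two $\ell_0\le2m$. For a power of two $\ell\le\ell_0$, the \emph{blocks} of scale $\ell$ are the intervals $[k\ell,(k+1)\ell]$ with $k$ an integer. Every strand of every block will receive a \emph{predicted} color. At scale $\ell_0$ all predictions are \emph{out}.

Let $J$ be a block of scale $\ell<\ell_0$. Let $J_0$ be the block of scale $2\ell$ containing it, and put $J_k=J_0+2\ell k$. The \emph{far blocks} of $J$ are the $J_k$ with $C<|k|\le2C$. The \emph{zone} of $J$ is $J_{-2C}\cup\dots\cup J_{2C}$, and $E_J$ is the set of edges positioned in the zone.

The network $H_J$ has node set $V\cup\{r'\}$, where $r'$ is a new node of color \emph{in}. It contains the edges of $E_J$, with capacity $1$. For every strand of a far block it also contains a \emph{link} from the first node of the strand, leading to $r'$ if the predicted color is \emph{in} and to $r$ otherwise. The link has capacity $\ell$ if the strand is trivial, and capacity $1/C^2$ otherwise.

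\begin{claim}\label{cl:conn}
If $Y\subseteq V^-$ contains a strand of $J$, then the capacity leaving $Y$ in $H_J$ is at least $\ell$.
\end{claim}
\Proof
We may assume that $Y$ contains no trivial strand of a far block and that $|\partial Y\cap E_J|<\ell$. The component of $G[Y]$ containing the given strand has cost at least $\ell$, by (\ref{eq:cc}). So not all its boundary edges are in $E_J$, and its interval reaches from $J$ to an end of the zone.

Fix $k$ with $C<k\le2C$, and let $\nu_k$ be the number of strands of $J_{-k}$ and $J_k$ contained in $Y$. Lemma \ref{lem:strand} applied to these two blocks gives sets $L\subseteq L'\subseteq Y$. The set $L'\setminus L$ has all its edges in $E_J$, so $c(L'\setminus L)\le\nu_k+3\ell$. It contains every node of $Y$ whose interval meets the space between the two blocks, so it covers a length of at least $2C\ell$. By (\ref{eq:cc}), $\nu_k\ge C\ell$. Summing over $k$, the links leaving $Y$ have total capacity at least $\ell$.
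\QED

\begin{claim}\label{cl:pack}
Let $\mathcal T$ be a family of disjoint subsets of $V^-$, each containing a strand of $J$. Contract each of them in $H_J$, and regard $r$ and $r'$ as one root. In polynomial time one can find $C^2\ell$ spanning trees on $\mathcal T$ and the root, with the following properties. Every tree edge is realized by a walk, called a \emph{route}, whose inner nodes avoid $\mathcal T$ and the root. An edge or link of capacity $\kappa$ is used at most $2C^2\kappa$ times by all the routes together.
\end{claim}
\Proof
Multiply the capacities by $2C^2$ to get a multigraph with even degrees. In such a graph, the edges at any node can be paired up, and each pair replaced by one edge, without lowering the edge connectivity between any two other nodes \cite{Lov,Mader}. Do this at all nodes other than $\mathcal T$ and the root. By Claim \ref{cl:conn} the result is $2C^2\ell$-edge-connected, so it has $C^2\ell$ edge-disjoint spanning trees \cite{NW,Tutte}. Both steps take polynomial time.
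\QED

The scales $\ell=\ell_0/2,\ldots,1$ are processed in this order. Scale $\ell$ uses positive weights $\pi_\ell$ on the edges of $G$, initially all equal to $2^{-\lceil\log_2m\rceil}$. For a route $P$, let $\pi_\ell(P)$ be the total weight of the edges of $G$ that it uses. Every block $J\subseteq[-\ell_0,\Lambda+\ell_0]$ of scale $\ell$ is handled as follows. (Other blocks have no strands and need no handling.)
\begin{enumerate}
\item \emph{Sample.} Take all trivial strands of $J$, and every other strand independently with probability $q=C'/(C'+\ell)$. Merge sampled strands that intersect, and call the resulting sets \emph{terminals}. Compute the trees of Claim \ref{cl:pack}.
\item \emph{Color.} Choose one tree uniformly. Mark each of its routes $P$ independently with probability $\pi_\ell(P)/(1+\pi_\ell(P))$. Color the terminals, starting from the colors of $r$ and $r'$, so that exactly the marked routes have ends of different colors.
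\item \emph{Predict.} In $H_J$, raise the capacity of the edges inside $J$ to $C$. Compute, by a fixed deterministic rule, a minimum cut separating $r'$ and the \emph{in} terminals from $r$ and the \emph{out} terminals. The predicted color of a strand of $J$ is the side of its first node.
\item \emph{Boost.} For every route $P$ of \emph{every} tree whose ends received different colors, give each edge $e$ of $G$ on $P$ a bonus of $\pi_\ell(e)/\pi_\ell(P)$.
\end{enumerate}
When the scale is complete, add to $\pi_\ell(e)$ all the bonuses of $e$, divide by two, and round down to a power of two. This is $\pi_{\ell/2}(e)$. At scale $1$ the strands of level $i$ are exactly the nodes of $Z_i$. The output $S_i$ consists of those predicted \emph{in}.

\head{Analysis.}
Fix $X$ and $U$, and let $B=\partial X$. We assume that $|B|<\ell_0\le2|B|$, which holds with probability $\Omega(1/\log m)$. Let $b(J)$ be the number of edges of $B$ inside $J$. A strand is \emph{mixed} if it has nodes of both true colors, so at most $b(J)$ strands of $J$ are mixed. A strand is \emph{wrong} if it is mixed or its predicted color is not its true color.

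A block $J$ of scale $\ell$ is \emph{sound} if it has at most $2b(J)+1002\ell$ wrong strands, none of them trivial. All blocks of scale $\ell_0$ are sound, since $|I(X)|\le|B|<\ell_0$ and so none of their strands lies in $X$.

In the next two lemmas, $J$ is a block of scale $\ell<\ell_0$ whose far blocks are sound and which satisfies
\begin{equation}\label{eq:calm}
|B\cap E_J|\le1000\,C\ell .
\end{equation}
Call a link \emph{false} if its ends have different true colors. The number of false links of $H_J$ is at most
\begin{equation}\label{eq:false}
2\cdot1000\,C\ell+2C\cdot1002\cdot2\ell\ \le\ C^2\ell/4 ,
\end{equation}
and each has capacity $1/C^2$. Call a sample \emph{fine} if it has no mixed strand and if giving its terminals their true colors would make $J$ sound.

\begin{lemma}\label{lem:fine}
For a suitable constant $C'$, the sample of $J$ is fine with probability $\Omega(1)$.
\end{lemma}
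\Proof
No mixed strand is sampled with probability at least $(1-q)^{b(J)}\ge e^{-C'b(J)/\ell}$, which is $\Omega(1)$ by (\ref{eq:calm}). Condition on this event, and use the true colors in Step 3. The set $X\cup\{r'\}$ is feasible there, so the minimum cut has capacity at most
\[
\Theta=C\,b(J)+1001\,C\ell=O(\ell).
\]
Strands are edge-disjoint, so this cut splits at most $\Theta/C=b(J)+1001\ell$ of them. Every other wrong strand is mixed or lies entirely on the wrong side. It therefore suffices to show that, with probability at least $1/2$, at most $\ell$ unmixed strands lie entirely on the wrong side.

Call a sampled nontrivial strand $P$ \emph{essential} if it lies entirely on the wrong side of the cut computed without $P$. Let $P_1,\ldots,P_k$ be the essential strands of color \emph{in}. Let $Y$ be the side of $r'$ for the whole sample, and $Y_j$ the side of $r'$ when $P_j$ is omitted. The $P_j$ are disjoint, because $Y_j$ avoids $P_j$ and contains the others.

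For $R\subseteq\{1,\ldots,k\}$ put $W_R=Y\cap\bigcap_{j\in R}Y_j$. This set contains $r'$ and the $P_j$ with $j\notin R$, and it avoids $r$ and the $P_j$ with $j\in R$. For $W\subseteq Y$, the set $W\cup Y_j$ is feasible for the problem that $Y_j$ solves. By submodularity, intersecting $W$ with $Y_j$ does not increase its capacity. Hence every $W_R$ has capacity at most $\Theta$.

Now apply Claim \ref{cl:pack} to $P_1,\ldots,P_k$ and choose $R$ uniformly. Each of the $kC^2\ell$ routes has its ends separated by $W_R$ with probability $1/2$. So the expected capacity of $W_R$ is at least $k\ell/4$, and $k\le4\Theta/\ell$. The same bound holds for the color \emph{out}.

The unmixed nontrivial strands are sampled independently. So the expected number of them that are unsampled and entirely on the wrong side equals $(1-q)/q=\ell/C'$ times the expected number of essential strands. This is at most $8\Theta/C'$, which is at most $\ell/2$ when $C'$ is large. Markov's inequality completes the proof.
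\QED

Given a fine sample, call a route \emph{split} if its ends have different true colors. For an edge $e$ let $g_J(e)=\ln(1+\sum_P1/\pi_\ell(P))$, the sum being over the split routes that use $e$.

\begin{lemma}\label{lem:color}
Given a fine sample, Step 2 produces the true colors with probability at least
\[
\frac12\exp\Big(-\frac4\ell\Big(\pi_\ell(E_J)+\sum_{e\in B\cap E_J}g_J(e)\Big)\Big).
\]
If it does, the bonuses given in Step 4 total $O(\ell)$.
\end{lemma}
\Proof
By (\ref{eq:false}), at least half of the $C^2\ell$ trees use no false link. In such a tree, every split route $P$ contains an edge $e\in B$, and $\ln(1/\pi_\ell(P))\le g_J(e)$. Exactly the split routes of this tree are marked with probability at least
\[
\exp\Big(-\sum_{P\ \mathrm{split}}\ln\frac1{\pi_\ell(P)}-\sum_P\pi_\ell(P)\Big).
\]
Each edge is used at most $2C^2$ times. Averaging the exponent over these trees and applying Jensen's inequality gives the bound.

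Each split route contributes bonuses of total at most $1$, and it contains an edge of $B$ or a false link. By (\ref{eq:calm}) and (\ref{eq:false}) there are $O(\ell)$ such routes.
\QED

\noindent\textbf{Proof of Lemma \ref{lem:cross}:}
Call a level $i\in U$ \emph{calm} if, for every $d\ge1$, at most $36d$ edges of $B$ are positioned within distance $d$ of $[i,i+1]$. Any other level of $U$ lies in an interval that holds more than $12$ edges of $B$ per unit length. Among these intervals, choose a subfamily with the same union that covers no point more than twice. Its total length is at most $|B|/6\le|U|/2$. So at least $|U|/2\ge|B|/6$ levels are calm.

The \emph{cone} of level $i$ consists of the blocks of each scale $\ell$ within distance $20C\ell$ of $[i,i+1]$. A zone extends at most $5C\ell$ beyond its block. It follows that if $J$ is in the cone, then so are its far blocks and all coarser blocks whose zones meet the zone of $J$. Thus what happens in a cone depends only on the random choices made in that cone. Call a block of scale $\ell<\ell_0$ \emph{alive} if it belongs to the cone of a calm level. An alive block satisfies (\ref{eq:calm}), since its zone lies within distance $26C\ell$ of that level.

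Consider an \emph{ideal} run that handles only the alive blocks. In each of them it draws the sample conditioned on being fine, and gives the terminals their true colors. By induction every alive block is sound. Let $e^{-t(J)}$ be the probability that the real procedure draws a fine sample at $J$, multiplied by the probability that it colors the ideal sample correctly. Both are evaluated with the history of the ideal run. By Lemmas \ref{lem:fine} and \ref{lem:color},
\begin{equation}\label{eq:t}
\ell\cdot t(J)\ \le\ O(\ell)+4\pi_\ell(E_J)+4\sum_{e\in B\cap E_J}g_J(e).
\end{equation}

Since $X$ is connected, $I(X)$ is an interval of length at most $|B|$. So the alive blocks of a scale $\ell\le|B|$ have total length $O(|B|)$, and they give out bonuses of total $O(|B|)$. The weights are halved at every scale, hence $\pi_\ell(E)=O(|B|)$ throughout.

Put $g_\ell(e)=\ln(4\pi_{\ell/2}(e)/\pi_\ell(e))$. The update rule gives $g_\ell(e)\ge g_J(e)\ge0$ for every alive block $J$ of scale $\ell$. The sum of $g_\ell(e)$ over all scales telescopes to $O(\log m)$. Each edge belongs to $O(1)$ of the sets $E_J$ of a given scale. Summing (\ref{eq:t}) over the alive blocks of all scales therefore gives $O(|B|\log m)$.

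A block of scale $\ell$ lies in the cones of $O(\ell)$ levels. Let $t_i$ be the sum of $t(J)$ over the cone of $i$. Then in every ideal run, the average of $t_i$ over the calm levels is $O(\log m)$. So some calm level has $\mathbb E[t_i]=O(\log m)$.

An ideal history on the cone of this level occurs in the real run with $e^{-t_i}$ times its ideal probability. Hence the real run follows an ideal history on that cone with probability $\mathbb E[e^{-t_i}]\ge e^{-\mathbb E[t_i]}=m^{-O(1)}$. The block $[i,i+1]$ is then sound, which means that $S_i=X\cap Z_i$.
\QED

\section{Covering with a Linked Set}\label{sec:cover}

This section proves Lemma \ref{lem:cover}. Fix a linked set $X$ and guess $h$. We assume $\lo(s)>0$, since otherwise $K=\{s\}$ will do. We say that we have \emph{reached} $d$ if we know a subset of $X$ that covers $[d,\infty)$. In that case $K_d$ denotes its nodes with $\hi>d$. The set $K_d$ contains $s$ and covers $[d,\infty)$, so (L2) gives
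\begin{equation}\label{eq:excess}
c(X)-f(K_d)\le d+4h\qquad(d\ge0).
\end{equation}
The procedure makes two passes. The first moves from $0$ toward the source and locates some pieces of $X$. The second moves back, and uses these pieces to reach smaller and smaller values of $d$. In both passes, changing $d$ by a factor $2^k$ will cost a factor $2^{-O(k)}$ in probability.

\subsection{Fractional sets}
A \emph{fractional set} consists of values $x_v$ for the nodes and $y_{uv}$ for the edges, with $0\le y_{uv}\le x_u,x_v\le1$ and $x_r=0$. For an arc from $u$ to $v$ put $z_{uv}=x_u-y_{uv}$, so that $z_{uv}-z_{vu}=x_u-x_v$. Let $z(T)$ be the sum of $z$ over the arcs with tail in $T$, and let $y(\partial T)$ be the sum of $y$ over $\partial T$. We identify $X$ with the fractional set in which $x$ is its indicator and $y_{uv}=x_ux_v$. Then $z(V)=c(X)$.

A \emph{probe} is a walk, or a pair of walks from a common start. Its \emph{score} is $x_v$ minus the sum of $z$ over the arcs it traverses, where $v$ is the start. At $X$ this score is at most $1$, and it is positive only if the probe lies in $X$.

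\begin{lemma}\label{lem:game}
Let $\mathcal P$ be a polytope of fractional sets that contains $X$ and has a polynomial-time separation oracle. Consider a class of objects, each with an affine score of polynomial encoding size that is at most $1$ at $X$. Suppose that for any point of $\mathcal P$ we can find in polynomial time an object with score at least $p$ at that point. Then in polynomial time we can sample an object that, with probability at least $p/4$, has score at least $p/4$ at $X$.
\end{lemma}
\Proof
No point of $\mathcal P$ gives all objects a score of at most $p/2$, and we have a separation oracle for this system. The ellipsoid method \cite{GLS} finds a subsystem of polynomial size that is already infeasible. Linear programming duality then gives a distribution on its objects whose expected score is at least $p/2$ throughout $\mathcal P$. The claim follows since the scores at $X$ are at most $1$.
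\QED

All the polytopes below can be separated by minimum cuts. Each existence proof below yields a polynomial list of candidate objects, obtained from shortest paths and flows, whose scores can be compared exactly.

The \emph{length} of an arc is $\lambda_{uv}=\ln(x_u/y_{uv})$, taken to be infinite if $y_{uv}=0$. Note that $y_{uv}\lambda_{uv}\le z_{uv}\le x_u\lambda_{uv}$ when $y_{uv}>0$. Lengths of paths can be compared by multiplying rational numbers.

\begin{claim}\label{cl:split}
Consider a path of length at most $R$ that starts at a node with $x=1$. All its nodes have $x\ge e^{-R}$. It can be partitioned into at most $8R+1$ subpaths, each with score at least $e^{-R}/2$.
\end{claim}
\Proof
The first statement holds because $x_v\ge y_{uv}=x_ue^{-\lambda_{uv}}$. The reversed path also has length at most $R$, since $\lambda_{vu}-\lambda_{uv}=\ln(x_v/x_u)$. Give each edge the weight $\lambda_{uv}+\lambda_{vu}$, and greedily partition the nodes into subpaths of weight at most $1/4$. There are at most $8R+1$ of them. On a subpath that starts at $v$ we have $x\le e^{1/4}x_v$. So its sum of $z$ is at most $e^{1/4}x_v/4<x_v/2$.
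\QED

\subsection{The first pass}
An \emph{anchor at} $\alpha$ is a set $Q\subseteq X\setminus\{s\}$ that covers $[\alpha/1.001,\alpha]$ and whose nodes all have $\lo\le\alpha$. It satisfies $|I(Q)|\ge\alpha/1001$. Given such an anchor and an integer $k\ge5$, put
\[
\Gamma=64^k\alpha,\qquad N=\lceil2\Gamma\cdot3^{30k}\rceil,\qquad W=\{v\in V^-\mid\hi(v)<4^k\alpha\}.
\]
The \emph{windows} are the intervals $[1.001^{j}\,2^k\alpha,\ 1.001^{j+1}\,2^k\alpha]$ for $0\le j<500k$. They all lie in $[2^k\alpha,4^k\alpha]$. A \emph{pool} is an object of one of two kinds.
\begin{itemize}
\item A \emph{narrow} pool is a set $T\subseteq W$ from which at most $N$ edge-disjoint paths lead to $\{s,r\}$. Its score is $(z(T)-\Gamma)/(5N)$.
\item A \emph{wide} pool is a multiset $A$ of $N$ nodes of $W$ that are the starts of $N$ edge-disjoint paths to $\{s,r\}$. Its score is $(\sum_{v\in A}x_v-\Gamma)/N$.
\end{itemize}

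\begin{lemma}\label{lem:out}
Given an anchor at $\alpha$ and $k\ge5$, we can sample an object that, with probability $2^{-O(k)}$, is either a probe in $X$ covering a window, or a pool with score $2^{-O(k)}$ at $X$.
\end{lemma}
\Proof
Let $\mathcal P$ be defined by $x=1$ on $Q$ and
\begin{equation}\label{eq:P}
z(T)\le5\,y(\partial T)\qquad\mbox{for all }T\subseteq V^-\setminus\{s\}.
\end{equation}
By (L1), $X\in\mathcal P$. The objects are the pools and the probes that cover a window. A narrow pool $T$ has a superset that avoids $s$ and $r$ and has at most $N$ boundary edges. So (\ref{eq:P}) gives $z(T)\le5N$, and all scores at $X$ are at most $1$. By Lemma \ref{lem:game} it suffices to find, for a given point of $\mathcal P$, an object with score $2^{-O(k)}$.

Let $R=30k$. Let $\rho(v)$ be the distance from $Q$ to $v$ under $\lambda$, and let $B_t=\{v\mid\rho(v)\le t\}$. These balls avoid $r$.

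Suppose first that $B_R\not\subseteq W$. Then some path of length at most $R$ from $Q$ covers all the windows. Claim \ref{cl:split} partitions it into at most $240k+1$ subpaths. A subpath that covers no window meets the interior of at most two windows. As there are $500k$ windows, some subpath covers one, and it has score at least $e^{-R}/2$.

Suppose now that $B_R\subseteq W$, so in particular $s\notin B_R$. For $t\le R$ define
\[
\mathrm{Vol}(t)=\int_0^t\ \sum_{uv\ \mathrm{leaving}\ B_\tau}x_u\,e^{-(\tau-\rho(u))}\ d\tau .
\]
An arc from $u$ to $v$ contributes at most $\int_0^{\lambda_{uv}}x_ue^{-\sigma}d\sigma=z_{uv}$, so $\mathrm{Vol}(t)\le z(B_t)$. Each term of the sum is at least $y_{uv}$, and also at least $e^{-\tau}$. The second bound and the cut condition give $\mathrm{Vol}(1)\ge|I(Q)|/2$. The first bound and (\ref{eq:P}) give $\mathrm{Vol}'(t)\ge z(B_t)/5\ge\mathrm{Vol}(t)/5$ almost everywhere. Therefore
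\[
z(B_R)\ \ge\ \frac{\alpha}{2002}\,e^{(R-1)/5}\ \ge\ 2\Gamma ,
\]
where the last step uses $k\ge5$. If at most $N$ edge-disjoint paths lead from $B_R$ to $\{s,r\}$, then $B_R$ is a narrow pool with score at least $\Gamma/(5N)$. Otherwise the starts of $N$ such paths form a wide pool. Its score is at least $(Ne^{-R}-\Gamma)/N\ge\Gamma/N$.
\QED

\subsection{The second pass}
The second pass has two kinds of steps. The first uses a pool to make a long jump.

\begin{lemma}\label{lem:pool}
Suppose that a pool with parameters $\alpha,k$ has score $\sigma>0$ at $X$, and that we have reached $d\ge4^k\alpha$ with $d+4h\le\Gamma$. Then we can reach $4^k\alpha$ with probability at least $\sigma$.
\end{lemma}
\Proof
It suffices to find a path in $X$ between $K_d$ and $W$. Use the lines of $K_d$, and recall from (\ref{eq:excess}) that $c(X)-f(K_d)\le\Gamma$.

For a narrow pool $T$, at most $N$ lines meet $T$. By (F1), at least $z(T)-\Gamma$ of them leave $X$ for the first time from a node of $T$. Choose a uniformly random line meeting $T$, and cut it at its first node in $T$.

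For a wide pool $A$, consider a set $Y$ disjoint from $K_d\cup\{r\}$. By (F2) its outgoing residual capacity is $c(Y)$, which is at least the number of elements of $A$ in $Y$. So there are $N$ paths from the elements of $A$ to $K_d\cup\{r\}$ that respect the residual capacities. By (F1), at most $\Gamma$ of those that start in $X$ leave it. Choose one of the $N$ paths uniformly.
\QED

The second kind of step halves $d$ with the help of an anchor. Fix $\tau=e^{-288}$ and an integer $M\ge4000/\tau$.

\begin{lemma}\label{lem:half}
For every constant $\zeta>0$ the following holds. Suppose that we have reached $d\ge4Mh$ and know an anchor $Q$ at some $\alpha\le d/M$ with $|I(Q)|\ge\zeta d$. Then we can reach $d/2$ with probability $\Omega(1)$.
\end{lemma}

We first cover all but a small part of $[0,d]$, and then close the remaining gaps one at a time. Both steps use the next claim. Let $Q'$ be a known subset of $X\setminus\{s\}$, and let $0<a\le|I(Q')|$. Let $\mathcal P(Q',a)$ be the polytope defined by
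\[
x=1\mbox{ on }K_d\cup Q',\qquad z(V)\le f(K_d)+2d,\qquad y(\partial T)\ge a/6\ \mbox{ whenever }Q'\subseteq T,\ s\notin T .
\]
It contains $X$, by (\ref{eq:excess}) and because $D=T\cap X$ satisfies $6\,e(D,X\setminus D)\ge c(D)\ge a$ by (L1) and the cut condition. Call a node $v$ \emph{served} if some walk from $v$ to $K_d$ has a sum of $z$ at most $x_v/2$.

\begin{claim}\label{cl:flow}
For every point of $\mathcal P(Q',a)$ there is a distribution on paths from $Q'$ to served nodes in which each edge is used with probability at most $6/a$ and the expected length is at most $24d/a$.
\end{claim}
\Proof
Let $A$ be the set of nodes that are not served. We first show that $z(A)\le4d$. For a line $L$ of $K_d$, let $\beta_L$ be the sum of $z$ over its reversed arcs. The sum over its forward arcs is then $1+\beta_L$. Let $\beta_0$ be the sum of $z$ over both arcs of all the edges that lie on no line. Then
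\[
\beta_0+2\sum_L\beta_L=z(V)-f(K_d)\le2d .
\]
If $v$ is the first node of $L$ in $A$, then $x_v<2\beta_L$. The forward arcs of $L$ from $v$ onward have a sum of at most $x_v+\beta_L\le3\beta_L$. Hence $z(A)\le\beta_0+4\sum_L\beta_L\le4d$.

The constraints give a flow of value $a/6$ from $Q'$ to $s$ with capacities $y$. Choose a random path of this flow and stop it at its first served node, which exists since $s$ is served. An arc from $u$ to $v$ is used with probability at most $6y_{uv}/a$, and only if $u\in A$. So the expected length is at most $6z(A)/a$.
\QED

\noindent\textbf{Proof of Lemma \ref{lem:half}:}
We maintain a known set $K\subseteq X$, initially $K_d$.

\emph{Covering most of $[0,d]$.} Suppose that $u(K)>2d/M$, and let $R=24/\zeta$. For a point of $\mathcal P(Q,\zeta d)$, Claim \ref{cl:flow} gives a path of length at most $R$ from $Q$ to a served node. Partition it by Claim \ref{cl:split}, and add the walk from the served node to $K_d$. This gives at most $8R+2$ probes, each with score at least $e^{-R}/2$, that together cover $[d/M,d]$. One of them covers a length of at least $d/(M(8R+2))$ that $K$ does not cover. By Lemma \ref{lem:game} we can sample such a probe in $X$ with constant probability, and we add it to $K$. After $O(1)$ rounds $u(K)\le2d/M$. Each round adds one interval to $I(K)$, so there are $O(1)$ gaps.

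\emph{Closing a gap.} Let $(g,g')$ be the rightmost gap of $I(K)$ in $[0,\infty)$. If there is none, or if $g'\le d/2$, we are done. Otherwise partition $K$ into the set $K^-$ of nodes with $\hi\le g$ and the set $K^+\supseteq K_d$ of nodes with $\lo\ge g'$. Then $|I(K^-)|\ge d/4$. By (L2), the set $X$ satisfies
\[
x=1\mbox{ on }K,\qquad z(V)\le f(K)+\eta,\qquad\mbox{where }\eta=3d/M .
\]
Add these constraints to $\mathcal P(K^-,d/4)$. We show that every point of the resulting polytope has a probe with score at least $\tau/4$ that meets both $K^-$ and $K^+$. Such a probe covers the gap. So Lemma \ref{lem:game} closes the gap with constant probability, and $O(1)$ rounds finish the proof.

Let $\mathrm{res}$ denote the residual capacities for the lines of $K$. On each line the forward arcs have a sum of $z$ exceeding that of the reversed arcs by $1$. Hence
\begin{equation}\label{eq:res}
\sum_{\mathrm{arcs}}\mathrm{res}(uv)\,z_{uv}=z(V)-f(K)\le\eta .
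\end{equation}
Let $\theta^-(v)$ and $\theta^+(v)$ be the least sum of $z$ over a walk from $v$ to $K^-$ and to $K^+$, respectively. Put $\chi(v)=\min\{\theta^-(v),\theta^+(v),x_v\}$. Then $\chi(u)-\chi(v)\le z_{uv}$ for every arc, and $\chi$ vanishes on $K\cup\{r\}$. So along each line, the total increase of $\chi$ equals its total decrease. This gives
\[
\sum_{\mathrm{edges}}|\chi(u)-\chi(v)|=\sum_{\mathrm{arcs}}\mathrm{res}(uv)\max\{0,\chi(u)-\chi(v)\}\le\eta .
\]
Every edge has an arc with residual capacity at least $1$, so (\ref{eq:res}) also gives $\sum_{\mathrm{edges}}\min\{z_{uv},z_{vu}\}\le\eta$. Give each edge the \emph{toll} $|\chi(u)-\chi(v)|+\min\{z_{uv},z_{vu}\}$.

The random path of Claim \ref{cl:flow} has expected length at most $96$ and expected toll at most $48\eta/d=144/M$. By Markov's inequality, some path $v_0,\ldots,v_k$ from $K^-$ to a served node has length at most $288$ and toll at most $432/M\le\tau/8$. On this path $x\ge\tau$ and $\chi\le\tau/8$. So each $v_j$ has $\theta^-(v_j)\le\tau/8$ or $\theta^+(v_j)\le\tau/8$.

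If $\theta^-(v_k)\le\tau/8$, start at $v_k$ and walk to $K^-$ and to $K_d$. The score is at least $x_{v_k}/2-\tau/8\ge\tau/4$. Otherwise, since $\theta^-(v_0)=0$, there is a $j$ with $\theta^-(v_j)\le\tau/8$ and $\theta^+(v_{j+1})\le\tau/8$. One arc of the edge $v_jv_{j+1}$ has $z\le\tau/8$. Start at its tail, and use this arc together with the two walks. The score is at least $\tau-3\tau/8$.
\QED

\subsection{Proof of Lemma \ref{lem:cover}}
Fix a constant $k_0\ge5$ with $4^{k_0}\ge2M$. We describe a run in which every sampling step succeeds, and bound its probability.

\head{First pass.}
Guess a node of $X$ that covers $[0,1]$, which exists by (L3). It is an anchor at $\alpha_0=1$. In phase $j$, apply Lemma \ref{lem:out} to the anchor at $\alpha_j$ with $k=k_0,2k_0,4k_0,\ldots$, storing the pools, until a probe is returned. Let $k_j^*$ be the last value of $k$, and let $\alpha_{j+1}$ be the right end of a window that the probe covers. Then
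\[
2^{k_j^*}\alpha_j\le\alpha_{j+1}\le4^{k_j^*}\alpha_j .
\]
If the probe contains $s$, we have reached $\alpha_{j+1}$ and the pass ends. Otherwise its nodes that meet the window form an anchor at $\alpha_{j+1}\le m$.

A pool with positive score at $X$ has $\Gamma<m$, so every $k$ that occurs is $O(\log m)$. Also, the $k_j^*$ of all phases but the last sum to at most $\log_2m$. Hence the values of $k$ in all the calls sum to $O(\log m)$, and the pass succeeds with probability $m^{-O(1)}$.

\head{Second pass.}
Go through the phases in reverse order, and stop as soon as $4Mh$ has been reached. Until then, every $d$ used satisfies $d\ge4Mh$. On entering phase $j$ we have reached $M\alpha_{j+1}$, and hence $M4^{k_j^*}\alpha_j$.

For $k=k_j^*/2,\,k_j^*/4,\ldots,k_0$, apply Lemma \ref{lem:pool} with $d=M16^k\alpha_j$ and the stored pool. The lemma applies because $d+4h\le2d\le64^k\alpha_j$. It reaches $4^k\alpha_j$, which is below the next value of $d$. We have now reached $M4^{k_0}\alpha_j$. Then $2k_0$ applications of Lemma \ref{lem:half}, with the anchor at $\alpha_j$ and $\zeta=1/(1001\,M4^{k_0})$, reach $M\alpha_j$.

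Phase $j$ succeeds with probability $2^{-O(k_j^*)}$, so the pass succeeds with probability $m^{-O(1)}$. Since $M\alpha_0\le4Mh$, it does reach $4Mh$.

\head{The last stretch.}
Let $d=4Mh$ and $\eta=d+4h$. Let $p$ be the least integer in $[0,d]$ such that more than $\eta$ edges of $\partial X$ have position at most $p$. If there is no such integer, let $p=d$. In the former case, (\ref{eq:excess}) and (F1) show that one of these edges is the first exit of a line of $K_d$. Guessing this line and its exit reaches $p$.

At most $\eta$ edges of $\partial X$ are inside $[0,p]$. So $[0,p]$ can be partitioned into at most $\eta/h+1=O(1)$ intervals with integer endpoints, each with fewer than $h$ edges of $\partial X$ inside it. Each of these intervals has a strand contained in $X$. Otherwise Lemma \ref{lem:strand} would separate $s$ from the nodes of $X$ with $\lo\le0$ by fewer than $h$ edges, contrary to (L3). Guessing the $O(1)$ intervals and strands reaches $0$. All the guesses are right with probability $m^{-O(1)}$.
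\QED

\section{Arbitrary Weights and Diversion}\label{sec:weights}

\begin{corollary}\label{cor:fptas}
For arbitrary positive weights and $0<\epsilon\le1$, a $(1+\epsilon)$ approximation for \CP\ can be found with probability at least $2/3$, in time polynomial in the input size and $1/\epsilon$.
\end{corollary}
\Proof
Let $E$ be the original edge set and $\mathrm{OPT}$ the optimal weight. Try every edge weight as the largest weight $w^*$ in an optimal cut. Put $\Delta=\epsilon w^*/|E|$ and
\[
w'(e)=1+\big\lfloor\min\{w(e),\,2|E|w^*\}/\Delta\big\rfloor .
\]
These weights are polynomial in $|E|$ and $1/\epsilon$, so Theorem \ref{thm:main} applies. For the right value of $w^*$, the cut $F$ that it returns satisfies
\[
\Delta\cdot w'(F)\le\mathrm{OPT}+\epsilon w^*\le2|E|w^* .
\]
So $F$ has no edge whose weight was truncated, and $w(F)\le\Delta\cdot w'(F)\le(1+\epsilon)\mathrm{OPT}$. Return the lightest cut found.
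\QED

\begin{corollary}
The bounds of Theorem \ref{thm:main} and Corollary \ref{cor:fptas} hold for undirected {\tt Network Diversion} when the diversion edge is incident to a terminal.
\end{corollary}
\Proof
Let the terminals be $s$ and $r$, and let the diversion edge be $b=tr$. Consider deleting a set $F$ of edges other than $b$. This leaves an $s-r$ path, and forces all such paths through $b$, exactly when $F$ is a connectivity-preserving cut for $s,t,r$ in $G-b$.
\QED

\end{document}
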